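\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\LL}{{\operatorname{L}}}
\newcommand{\UU}{{\operatorname{U}}}
\newcommand{\PS}{{\operatorname{S}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\Ca}{\textup{(C1)}}
\newcommand{\Cb}{\textup{(C2)}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
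\newtheorem*{thmA}{Theorem 1}
\newtheorem*{conjA}{Conjecture}

\begin{document}

\title[Number of characters in blocks]{A shorter proof of Malle's theorem\\ on the number of characters in blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malle showed that blocks of quasi-simple groups for primes $p\ge5$, and
several families of blocks for $p=2,3$, are not minimal counterexamples to the
two Malle--Navarro inequalities. We give a simpler proof. For $p\ge5$, one
bound on the ratio of consecutive coefficients of a generating function covers
the alternating and the classical groups, and an orbit count covers the
exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $p$-block $B$ of a finite group $G$, with defect group $D$. Denote
by $k(B)$, $k_0(B)$ and $l(B)$ its numbers of irreducible characters, of those
of height zero, and of irreducible Brauer characters. The class number of a
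group $H$ is written $k(H)$. Malle and Navarro \cite{MN06} made the following
conjecture.

\begin{conjA}
 Every block satisfies
 $$k(B)\le k_0(B)\,k(D'),\leqno{\Ca}$$
 $$k(B)\le l(B)\,k(D).\leqno{\Cb}$$
\end{conjA}

A counterexample $(G,B)$ to one of the inequalities is \emph{minimal} if that
inequality holds for all blocks with defect group isomorphic to $D$ in all
groups $G_1$ with $|G_1/Z(G_1)|<|G/Z(G)|$. We reprove the main theorem of
\cite{Ma20}.

\begin{thmA}[Malle]
 Let $G$ be a finite quasi-simple group and $p$ a prime. Suppose that
 \begin{enumerate}
  \item[\rm(1)] $p\ge5$, or
  \item[\rm(2)] $G/Z(G)$ is alternating, sporadic, or of Lie type in
   characteristic~$p$.
 \end{enumerate}
 Then no $p$-block of $G$ is a minimal counterexample to \Ca\ or to \Cb.
\end{thmA}

The proof in \cite{Ma20} rests on a chain of estimates for multipartitions with
lists of exceptions, on exact invariants of blocks of $\SL_n(\pm q)$, and on
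separate calculations for the exceptional groups. Brenner \cite{Br19} continued
that work for linear and unitary groups at $p=2,3$. We know of no other proof.

Our main tool is the inequality $nf_n\le(f_1+3n-3)f_{n-1}$ for the coefficients
of the series that count characters in blocks. It replaces all the
multipartition estimates for $p\ge5$. It also leaves enough room to pass to
alternating, orthogonal and special linear groups by crude Clifford theory.
For exceptional groups, one orbit count treats the unipotent blocks together
with the isolated $5$-blocks of $E_8(q)$. In defining characteristic, a list of
class numbers replaces the computations with character tables of small groups
and exceptional covers.

The division into cases is Malle's, and so is the use of
\cite{BDR17,En13,FG12,KM13}. The generating functions go back to Olsson and
Michler--Olsson \cite{MO83,Ol84,Ol93}, see also \cite{Ma18}. The recurrence
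behind Lemma~\ref{lem:ratio} is classical; Heim and Neuhauser \cite{HN21} use
it for related partition inequalities. Our estimates for alternating groups at
$p=2,3$ are in the spirit of \cite[\S4]{MN06}. No result of \cite{Ma20} is
assumed. One step, however, is not simplified: the sporadic groups still need a
finite inspection of character tables, as in \cite{Ma20}. We state what has to
be read off, but have not rerun this inspection by machine.

Section~\ref{sec:red} collects general facts and disposes of the sporadic
groups. The ratio estimate is proved in Section~\ref{sec:ratio} and applied to
alternating groups in Section~\ref{sec:alt}. Groups of Lie type are treated in
Section~\ref{sec:def} for the defining prime, and in Sections~\ref{sec:class}
and~\ref{sec:exc} for the other primes.

\section{Preliminary reductions}\label{sec:red}

We use the following standard facts, see \cite{Ga70} and \cite[Ch.~1]{Sa14}.
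For $H\le K$,
\begin{equation}\label{eq:sub}
 k(K)/|K:H|\le k(H)\le|K:H|\,k(K).
\end{equation}
In particular $k(K)\ge|H|/|K:H|$ if $H$ is abelian. If $N$ is central in a
$p$-group $D$, then $k(D)\ge k(D/N)+|N|-1$. So for any $N\unlhd D$,
\begin{equation}\label{eq:pgp}
 k(D)\ge k(D/N)+(p-1)\log_p|N|.
\end{equation}
By a theorem of Burnside, a derived subgroup of order $p^3$ in a $p$-group is
abelian. Applied to a quotient of $D$, this gives
\begin{equation}\label{eq:p3}
 k(D')\ge\min\{|D'|,p^3\}.
\end{equation}
At most $k(G/Z(G))$ irreducible characters of $G$ lie over a given character
of $Z(G)$, whence
\begin{equation}\label{eq:centre}
 k(B)\le|Z(G)|_p\,k(G/Z(G)).
\end{equation}
Finally, let $Z$ be a central $p$-subgroup of $G$. The block $\bar B$ of $G/Z$
dominated by $B$ has defect group $D/Z$, and
\begin{equation}\label{eq:dom}
 k(B)\le|Z|\,k(\bar B),\qquad k_0(B)\ge k_0(\bar B),\qquad l(B)=l(\bar B).
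\end{equation}

\begin{prop}\label{prop:small}
 Both inequalities hold for a block of a quasi-simple group if $D$ is abelian
 or $|D|\le16$.
\end{prop}

\begin{proof}
For abelian $D$ we have $k(B)=k_0(B)$ by \cite[Thm.~1.1]{KM13}. Moreover
$k(B)\le l(B)|D|$, because Brauer's contributions
$\frac{|D|}{|G|}\sum_{g\ p\text{-regular}}|\chi(g)|^2$, for $\chi\in\Irr(B)$,
are positive integers with sum $l(B)|D|$. The invariants of $2$-blocks of
defect at most~$4$ are known and satisfy both inequalities
\cite[Ch.~13]{Sa14}.
\end{proof}

\emph{From now on all defect groups are non-abelian of order greater than
$16$.} For $p\ge5$ this excludes the simple groups with an exceptional Schur
multiplier, as their orders are not divisible by $p^3$.

\begin{prop}\label{prop:spor}
 Both inequalities hold if $S=G/Z(G)$ is sporadic, $\tw2F_4(2)'$, $\fA_6$ or
 $\fA_7$.
\end{prop}

\begin{proof}
Let $|D|=p^n$. The character tables \cite{Atl} show that:
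\begin{enumerate}
 \item[(a)] $k(B)\le\big(p^2+(n-2)(p-1)\big)\,l(B)$;
 \item[(b)] $k(B)\le p\,k_0(B)$ if $p\ge5$, or if $p=3$ and $n\le5$;
 \item[(c)] in the other cases $k(B)\le p^3k_0(B)$, and either $D$ is a Sylow
  subgroup and $S$ has a $p$-element $x$ with $|C_S(x)|_p\le p^{n-3}$, or $B$
  is the $2$-block of defect~$7$ of $Ly$.
\end{enumerate}
Now (a) and \eqref{eq:pgp} give \Cb, and (b) gives \Ca. In case~(c) it suffices
by \eqref{eq:p3} that $|D'|\ge p^3$. If $D$ is a Sylow subgroup, then
$D\cap Z(G)\le D'$, so $|D:D'|\le|C_S(x)|_p$. For the block of $Ly$, the group
$D$ is a Sylow $2$-subgroup of $2.\fA_8$ \cite{La78}, so $|D'|\ge8$.
\end{proof}

\section{A ratio estimate}\label{sec:ratio}

Let $\Pi(x)=\sum\pi(n)x^n=\prod_{n\ge1}(1-x^n)^{-1}$ be the partition series,
and let $k(b,n)$ be the coefficient of $x^n$ in $\Pi(x)^b$. We call a series
$$f(x)=\sum_{n\ge0}f_nx^n=\prod_{n\ge1}(1-x^n)^{-e_n}$$
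\emph{admissible} if the $e_n$ are positive integers with
$$ne_n\le e_1+\sum_{j<n}je_j\qquad\text{for all }n\ge2.$$
Note that $f_1=e_1$, that the $f_n$ are non-decreasing, and that
$f_n\ge f_1^n/n!$.

\begin{lem}\label{lem:ratio}
 If $f$ is admissible, then $nf_n\le(f_1+3n-3)f_{n-1}$ for all $n\ge1$.
\end{lem}

\begin{proof}
Put $c_j=\sum_{i|j}ie_i$. Logarithmic differentiation gives
$nf_n=\sum_{j=1}^nc_jf_{n-j}$, so
$$nf_n-(f_1+3n-3)f_{n-1}=\sum_{j=2}^n(c_j-3c_{j-1})f_{n-j}.$$
For $J\ge2$, admissibility yields
$$c_J\le Je_J+\sum_{j<J}je_j\le c_1+2\sum_{j<J}c_j,$$
that is, $\sum_{j=2}^J(c_j-3c_{j-1})\le0$. Since $f_{n-j}$ is positive and
non-increasing in $j$, the claim follows by Abel summation.
\end{proof}

We fix notation for the rest of the paper. For a weight $w\ge p$ with $p$-adic
expansion $w=\sum a_ip^i$, put $u=w-a_0$ and $\sigma=\sum_{i\ge1}a_i$. Let $P$
be a Sylow $p$-subgroup of $\fS_w$. It moves $u$ points in $\sigma$ orbits.
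Given an admissible series $f$ and a power $m\ge\max\{p,f_1\}$ of $p$, set
$$X=f_{a_0}\,m^u/|P|.$$

\begin{cor}\label{cor:X}
 Let $p\ge5$. Then $X\le m^w/|P|$ and $f_w\le\frac75X$. If $m\ge7$, then
 $f_w\le\frac7{10}X$.
\end{cor}

\begin{proof}
By the lemma $f_n\le m\theta_nf_{n-1}$, where $\theta_n=(m+3n-3)/(mn)$. Here
$\theta_1=1$, and $\theta_n$ is non-increasing in both $n$ and $m$. Hence
$f_{a_0}\le m^{a_0}$ and $f_w/X\le|P|\,\theta_2\cdots\theta_u$. We have
$|P|\le p^{(u-1)/(p-1)}\le5^{(u-1)/4}$, and $\theta_n\le2/3<5^{-1/4}$ for
$n\ge6$. As $u\ge5$, it follows that
$f_w/X\le5\,\theta_2\theta_3\theta_4\theta_5$. This equals $1.396\ldots$ for
$m=5$ and $0.685\ldots$ for $m=7$.
\end{proof}

\begin{prop}\label{prop:wreath}
 Let $p\ge5$, and let $B$ be a block with defect group $C_m\wr P$ such that
 $$k(B)\le2f_w,\qquad l(B)\ge3,\qquad
   k_0(B)\ge\frac{f_{a_0}}2\prod_{i\ge1}\frac1{a_i!}
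   \Big(\frac{mp}{p-1}\Big)^{a_i}.$$
 Then $B$ satisfies \Ca\ and \Cb.
\end{prop}

\begin{proof}
We have $k(B)<3X$ and $k(D)\ge m^w/|P|\ge X$, which gives \Cb. Let $A=C_m^w$ be
the base group. Then $D'=[A,P]\rtimes P'$, with $|[A,P]|=m^{u-\sigma}$ and
$|P:P'|\ge p^\sigma$. So $k(D')\ge m^{u-\sigma}p^\sigma/|P|$ and
$$k_0(B)\,k(D')\ge\frac X2\prod_{i\ge1}\frac1{a_i!}
  \Big(\frac{p^2}{p-1}\Big)^{a_i}\ge\frac X2\cdot\frac{25}4>3X.\qedhere$$
\end{proof}

\section{Alternating groups and their covers}\label{sec:alt}

Let $B$ be a $p$-block of weight $w$ of $\fA_n$ or $2.\fA_n$. For odd $p$ we
recall the following from \cite[\S\S11--13]{Ol93}. The defect group is
$C_p\wr P$. The characters are labelled by the partitions of weight $w$ with a
given core, or by bar partitions if $B$ is a spin block. Each label accounts
for one or two characters, and each character has one or two labels. There are
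$f_w$ labels, where
$$f=\Pi^p,\qquad\text{respectively}\qquad f=Q\,\Pi^{(p-1)/2},\quad
  Q(x)=\prod_{n\text{ odd}}(1-x^n)^{-1}.$$
The number of labels of height zero is the product over $i\ge0$ of the
coefficients of $x^{a_i}$ in $\Pi^{p^{i+1}}$, respectively in
$Q\,\Pi^{(p^{i+1}-1)/2}$. Finally $l(B)\ge\pi(w)/2$. In particular
\begin{equation}\label{eq:alt}
 k(B)\le2f_w,\qquad
 k_0(B)\ge\frac{f_{a_0}}2\prod_{i\ge1}\frac{b_i^{a_i}}{a_i!},
\end{equation}
where $b_i=p^{i+1}$, respectively $b_i=(p^{i+1}+1)/2$.

Both series are admissible, since $e_n\le e_1\le ne_n$ for all $n$. So
\emph{Proposition~\ref{prop:wreath} settles all primes $p\ge5$}, with $m=p$.

For $p\le3$ we argue one $p$-adic digit at a time. By \cite[Thm.~1.2]{CFT18},
\begin{equation}\label{eq:CFT}
 k(b,i+j)\le k(b,i)\,k(b,j)\qquad\text{for $b\ge2$, unless $b=2$ and $i=j=1$}.
\end{equation}
Let $Y_0=C_p$ and $Y_j=Y_{j-1}\wr C_p$. Then $C_p\wr P=\prod Y_j^{a_j}$ and
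$|Y_j:Y_j'|=p^{j+1}$. For a group $Y$ put $g(Y)=|Y:Y'|\,k(Y')$. This is
multiplicative on direct products, and by \eqref{eq:sub}
\begin{equation}\label{eq:g}
 g(Y)\ge|Y:K|\,k(K)\qquad\text{whenever }Y'\le K\le Y.
\end{equation}
The first values are as follows; for $p=2$ note that $Y_2'\cong D_8\times C_2$.
$$\begin{array}{r|ccccc}
 (p,j)&(2,0)&(2,1)&(2,2)&(3,0)&(3,1)\\ \hline
 k(p,p^j)&2&5&20&3&22\\
 k(Y_j)&2&5&20&3&17\\
 g(Y_j)&2&8&80&3&81
\end{array}$$

\begin{lem}\label{lem:digit}
 If $p\le3$ and $p^j\ge4$, then $k(p,p^j)\le\min\{k(Y_j),\,g(Y_j)/p^2\}$.
\end{lem}

\begin{proof}
The case $p^j=4$ is in the table. By \eqref{eq:sub} and \eqref{eq:g}, applied
to the base group, the minimum is at least $z_j=k(Y_{j-1})^p/p$. Now
$k(2,8)=185\le20^2/2$ and $k(3,9)=1479\le17^3/3$. The next values
$k(2,16)=5822$ and $k(3,27)<10^7$ satisfy $k(p,p^j)\le z_j/2$. This stronger
inequality persists, since by \eqref{eq:CFT} it implies
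$k(p,p^{j+1})\le(z_j/2)^p\le z_{j+1}/2$.
\end{proof}

\begin{thm}\label{thm:alt}
 All blocks of covering groups of $\fA_n$, $n\ge5$, satisfy \Ca\ and \Cb.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:spor} and the above, we may take $G=\fA_n$ or
$2.\fA_n$, and $p\le3$. We use that a block of $\fA_n$ of weight $w$ has at
most $k(p,w)$ characters \cite[Prop.~4.10 and~4.13]{Ol90}.

Let $p=3$. Put $(\kappa,b)=(2,2)$ for a spin block and $(\kappa,b)=(1,3)$
otherwise. Then $f_{a_0}=b^{a_0}$. As $w\ge3$, \eqref{eq:CFT} gives
$$k(B)\le\kappa\,k(b,w)\le\kappa\,b^{a_0}\prod_{j\ge1}k(b,3^j)^{a_j}.$$
This is at most $2k(D)$ by the lemma, since $k(2,3)=10$ and $(22/17)^2<2$. As
$l(B)\ge2$, we obtain \Cb. By \eqref{eq:alt},
$$k_0(B)\,k(D')\ge\frac{b^{a_0}}2\prod_{j\ge1}
  \frac{(g(Y_j)/\kappa)^{a_j}}{a_j!}.$$
The table and the lemma give $g(Y_j)/\kappa\ge2\kappa\,k(b,3^j)$ for $j\ge1$.
Since $(2\kappa)^a/a!\ge2\kappa$ for $a=1,2$, we obtain \Ca.

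Let $p=2$, so $w\ge4$. Let $\bar B$ be the corresponding block of $\fA_n$. Its
defect group $\bar D$ has index~$2$ in $Y=\prod Y_j^{a_j}$. By \eqref{eq:dom},
\eqref{eq:CFT}, the lemma and \eqref{eq:g},
$$k(B)\le2k(2,w)\le\min\{2k(Y),\,g(Y)/2\}\le\min\{4k(\bar D),\,g(\bar D)\}.$$
The block of $\fS_n$ covering $\bar B$ has $\pi(w)$ irreducible Brauer
characters, so $l(B)\ge\pi(w)>4$ and \Cb\ holds. The Sylow $2$-subgroup
$\bar D$ of $\fA_{2w}$ is self-normalising, so $\bar B$ has trivial inertial
quotient. The Alperin--McKay equality for $\fA_n$ \cite{De14} gives
$k_0(\bar B)=|\bar D:\bar D'|$. Hence $g(\bar D)\le k_0(B)\,k(D')$, which
proves \Ca.
\end{proof}

\section{Groups of Lie type: the defining prime}\label{sec:def}

Let $\bG$ be simple and simply connected of rank $r$ in characteristic $p$,
with Weyl group $W$. Let $F$ be a Steinberg map such that $\bG^F$ is
quasi-simple, with parameter $q$ (irrational for Suzuki and Ree groups). Put
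$c=|Z(\bG^F)|$, and let $U$ be a Sylow $p$-subgroup. By Humphreys' theorem
\cite[Thm.~6.18]{CE04}, a $p$-block of positive defect has defect group $U$ and
consists of all non-Steinberg characters over one character of the centre.

\begin{lem}\label{lem:def}
 Let $B$ be a $p$-block of $\bG^F$ of positive defect.
 \begin{enumerate}
  \item[\rm(a)] $k(U)\ge q^r$, and $k(U')\ge q^{2r-3}$ if $q$ is an integer.
  \item[\rm(b)] $k_0(B)\ge q^r/c$.
  \item[\rm(c)] $l(B)=q^r-1$ if $c=1$. If the centre is cyclic and
   non-trivial, then $l(B)\ge(q^r-q^{r-o})/c$, with $o=1$ for split and $o=2$
   for twisted types. Otherwise $l(B)\ge(q-1)^2q^{r-2}/4$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) We argue as in \cite{Ma20}. Let $U_i$ be the part of $U$ belonging to the
roots of height at least $i$. Then $U/U_2$ is abelian of order $q^r$. For
integral $q$ and $r\ge2$, the group $U_2/U_4$ is abelian, of order $q^{2r-3}$
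in type $A$ and $q^{2r-2}$ otherwise. By \cite[Lemma~7]{Ho74} we have $U'=U_2$
except for $\Sp_{2r}(2)$, $F_4(2)$ and $G_2(3)$, where the commutator
relations give $|U_2:U'|=q$.

(b) There are $|W|q^r$ pairs $(w,\theta)$ with $w\in W$ and
$\theta\in\Irr(\bT_w^F)$, and each geometric conjugacy class contains $|W|$ of
them. A proportion $1/c$ of the pairs lies over the central character of $B$,
and these meet at least $q^r/c$ classes. Each $R_{\bT_w}^\bG(\theta)$ has a
semisimple constituent, and its degree is prime to $p$.

(c) The simple modules correspond to the $q^r$ restricted weights. A maximally
split torus of $\bG^F$ is a product of cyclic groups of order $q^o-1$, one for
each $F$-orbit of length $o$ on the simple roots. The restricted weights
supported on an orbit, other than the one with all coefficients $q-1$, restrict
bijectively to the characters of that factor. A cyclic centre embeds into one
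factor with $o$ as stated, and a non-cyclic centre into two factors with $o=1$.
Choosing the other coefficients freely gives the bounds.
\end{proof}

\begin{thm}\label{thm:def}
 If $G$ is quasi-simple and $S=G/Z(G)$ is of Lie type in characteristic~$p$,
 then all $p$-blocks of $G$ satisfy \Ca\ and \Cb.
\end{thm}

\begin{proof}
The groups $\LL_2(q)$, $\LL_3(2)$, $\LL_4(2)$, $\Sp_4(2)'$, $\tw2G_2(3)'$ and
$\tw2F_4(2)'$ are covered by Sections~\ref{sec:red} and~\ref{sec:alt}. For
$G_2(2)'$ we have $D=C_4\wr C_2$, so $k(B)\le k(S)=14=k(D)$, while $k_0(B)=8$
and $|D'|=4$.

Otherwise $G/O_p(G)$ is a quotient of some $\bG^F$ by a central $p'$-subgroup,
and $D/O_p(G)\cong U$. Put $z=|O_p(G)|$. Then $k(B)\le z\,k(S)$ by
\eqref{eq:centre}, and the lower bounds of Lemma~\ref{lem:def} apply to $B$ by
\eqref{eq:dom}. Assume first that $S$ is neither $\LL_3(4)$ nor in
Table~\ref{tab:def}. Then $z=1$.

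If $r=2$ or $S=\tw2F_4(q^2)$, then $c\,k(S)\le3q^r$. Indeed, by the known class
numbers (see \cite{FG12}), $c\,k(S)$ equals $q^2+6q+13$ for $\PS_4(q)$ with $q$
odd, equals $q^4+4q^2+17$ for $\tw2F_4(q^2)$, and is at most $q^2+2q+12$
otherwise. Since $k(U')\ge3$ and $l(B)\ge3$, both inequalities follow.

In the other cases $r\ge4$, or $r=3$ and $q\ge4$. We use $k(S)\le15.2\,q^r$
\cite[Cor.~1.2]{FG12}. As $c\le\min\{r+1,q+1\}$, and $c=1$ when $q^r=16$, the
lemma gives $k(U')\ge16c$, hence \Ca. It also gives $l(B)\ge16$, hence \Cb,
unless $q^r=16$. In that case $l(B)=15$ and $k(U)\ge17$, which suffices.

\begin{table}[htb]
\caption{Small groups and exceptional multipliers}\label{tab:def}
$\begin{array}{l|l|cccc}
 S& z\cdot k(S)\le& k_0(B)\ge& k(U')\ge& l(B)\ge& k(U)\ge\\ \hline
 \tw2B_2(8)& 4\cdot11& 8& 8& 7& 8\\
 \PS_4(3)& 20& 5& 9& 3& 9\\
 G_2(3)& 3\cdot23& 9& 27& 8& 9\\
 G_2(4)& 2\cdot32& 16& 4& 15& 16\\
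 \UU_4(2),\ \PS_6(2)& 2\cdot20,\ 2\cdot30& 8& 8& 7& 11\\
 \LL_4(3),\ \PS_6(3),\ \OO_7(3)& 29,\ 74,\ 3\cdot58& 14& 27& 9& 27\\
 \UU_4(3)& 9\cdot20& 7& 27& 6& 33\\
 \OO_8^+(2),\ F_4(2)& 4\cdot53,\ 2\cdot95& 16& 32& 15& 16\\
 \OO_8^+(3)& 114& 21& 243& 9& 81\\
 \UU_6(2)& 4\cdot46& 11& 128& 8& 32\\
 \tw2E_6(2)& 4\cdot126& 22& 512& 16& 64
\end{array}$
\end{table}

Table~\ref{tab:def} gives multipliers and class numbers from \cite{Atl}. The
lower bounds come from the lemma, \eqref{eq:pgp} and \eqref{eq:p3}; in the
first three rows $|U'|=8,9,27$. Both inequalities hold in every row.

Finally let $S=\LL_3(4)$. Here $z\le16$, $k(B)\le10z$ and $k_0(B)\ge6$, and
counting restricted weights gives $l(B)=5$. Also $k(D)\ge k(U)+z-1\ge17+z$. The
group $D'$ has order $4z$, and it is abelian since it lies in $Z_2(D)$. Again
both inequalities hold.
\end{proof}

\section{Classical types: non-defining primes}\label{sec:class}

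From now on the prime is called $\ell$. We assume that $\ell\ge5$ is not the
defining characteristic. Suzuki and Ree groups have abelian Sylow
$\ell$-subgroups, so $q$ is an integer. Let $d$ be its order modulo $\ell$, and
put $m=(q^d-1)_\ell$.

Our quasi-simple group is $H=G/Z$, with $G=\bG^F$ and $Z\le Z(G)$. The
characters of an $\ell$-block $B$ of $H$ lie in a set
$\cE_\ell(G,s)=\coprod_t\cE(G,st)$. Here $s$ is a semisimple $\ell'$-element of
the dual group $G^*$, and $t$ runs over the classes of $\ell$-elements of
$C_{G^*}(s)$ \cite[Thm.~9.12]{CE04}.

\subsection{Reduction to unipotent blocks}

Minimality is used only in the next statement.

\begin{prop}\label{prop:nonunip}
 If $B$ is a minimal counterexample, then $s=1$, or else $G=E_8(q)$, $\ell=5$
 and $s$ is isolated.
\end{prop}

\begin{proof}
Let $s\ne1$. Suppose first that $\bG$ has type $A$, or type $E_8$ with $s$ not
isolated. Then the smallest Levi subgroup containing $C_{\bG^*}^\circ(s)$ is
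proper. Let $\bL$ be its dual, and $N$ the stabiliser of $\cE_\ell(\bL^F,s)$ in
$N_G(\bL)$. In these types $N/\bL^F$ is cyclic. So by \cite{BDR17} the block of
$G$ dominating $B$ is Morita equivalent, over a valuation ring, to a block of
$N<G$ with the same defect group. The centre acts in the same way on both sides
of the bimodule. Hence $B$ has the same invariants as a block of $N/Z$.

In the remaining cases $\ell$ is good and prime to $|Z(G)|$, so we may take
$Z=1$. Enguehard \cite[Thm.~1.4]{En13} constructs a reductive group whose
identity component is dual to $C_{\bG^*}^\circ(s)$, with finite group $G_1$ of
order $|C_{G^*}(s)|$. It has a unipotent block $B_1$ with defect group
isomorphic to $D$ and a height preserving bijection $\Irr(B_1)\to\Irr(B)$. (The
Mackey formula assumed there is known unless $q=2$ and $\bG$ has type $E$.
In that case the Sylow subgroups for good $\ell$ are abelian.)

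We also need $l(B_1)\le l(B)$. The bijection is built from Jordan
decompositions, series by series. So it matches the unipotent characters of
$B_1$ with $\Irr(B)\cap\cE(G,s)$, which is a basic set \cite[Thm.~14.4]{CE04}.
Likewise the unipotent characters form a basic set for the unipotent blocks of
$G_1^\circ$. The group $\Omega=G_1/G_1^\circ$ has order at most~$4$, so its
permutation lattices determine the underlying $\Omega$-sets. Thus, in each
orbit of blocks, this basic set and the Brauer characters are isomorphic
$\Omega$-sets. Unipotent characters extend to their inertia groups
\cite[\S3.1]{En13}, and $\Irr(\Omega)$ permutes transitively the blocks
covering a given one. Hence $B_1$ has at least $l(B_1)$ unipotent characters,
as required.

Since $|G^*:C_{G^*}(s)|>4\ge|Z(G)|$, we have $|G_1|<|G/Z(G)|$. So $B$ is not a
minimal counterexample.
\end{proof}

\subsection{Unipotent blocks}\label{sub:labels}

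Let $B$ be a unipotent block of weight $w$ of $\GL_n(\eps q)$, $\Sp_{2n}(q)$,
$\SO_{2n+1}(q)$ or $\SO_{2n}^\pm(q)$, where $\GL_n(-q)$ is the unitary group.
Let $e$ be the order of $\eps q$ modulo $\ell$ in the first case, and
$e=\operatorname{lcm}(2,d)$ otherwise. Thus $e$ divides $\ell-1$. We recall the
description of $B$ from \cite{CE94}, see also \cite{Ol84} and
\cite[\S5]{Ma18}. The defect group is $C_m\wr P$, in the notation of
Section~\ref{sec:ratio} with $p=\ell$.

The class of an $\ell$-element $t$ is described by its eigenvalues. These come
in orbits under $\xi\mapsto\xi^{\eps q}$ in type $A$, and under
$\xi\mapsto\xi^{\pm q}$ otherwise. The non-trivial eigenvalues of order
dividing $m$ form $(m-1)/e$ orbits of length $e$. For $i\ge1$, those of order
$m\ell^i$ form $b'=(m-m/\ell)/e$ orbits of length $e\ell^i$. A character of $B$
is labelled by one partition for each orbit, and by $e$ partitions for the
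eigenvalue~$1$. The latter form the quotient of a partition or symbol whose
core is fixed by $B$. The sizes add up to $w$, where orbits of length $e\ell^i$
count $\ell^i$ times. So there are $f_w$ labels, where
\begin{equation}\label{eq:gf}
 f(x)=\Pi(x)^b\prod_{i\ge1}\Pi(x^{\ell^i})^{b'},\qquad b=e+\frac{m-1}e.
\end{equation}
The labelling is bijective except for $\SO_{2n}^\pm(q)$. There each label
accounts for one or two characters, and each character has one or two labels.

Consider the labels with $t^m=1$. They are the $b$-multipartitions of $w$. By
Jordan decomposition and the hook formulae \cite{Ol86}, the $\ell$-part of the
group order divided by $\chi(1)$ is then $m^w\prod h_\ell$, where $h$ runs over
the hook lengths of the multipartition. So $\chi$ has height zero exactly when
$\prod h_\ell=(w!)_\ell$. Counting core towers gives $\prod_ik(b\ell^i,a_i)$
such labels, as in \cite{MO83}. This number is at least
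\begin{equation}\label{eq:k0}
 f_{a_0}\prod_{i\ge1}(b\ell^i)^{a_i}/a_i!.
\end{equation}
The unipotent characters form a basic set, and they have $k(e,w)$ labels.

The exponents of \eqref{eq:gf} satisfy $b\le e_n\le b(1+v_\ell(n))$. Since
$n(1+v_\ell(n))\le1+\binom n2$ for $n\ge2$ and $\ell\ge5$, the series is
admissible. Also $m/(\ell-1)\le b\le m$.

\begin{thm}\label{thm:class}
 For $\ell\ge5$, the unipotent $\ell$-blocks of quasi-simple groups of
 classical type satisfy \Ca\ and \Cb.
\end{thm}

\begin{proof}
Unless $G=\SL_n(\eps q)$ with $\ell\mid q-\eps$, the block is isomorphic to one
of those just described \cite[Thm.~17.7]{CE04}. Then
Proposition~\ref{prop:wreath} applies, by \eqref{eq:k0} and because
$l(B)\ge\pi(5)/2>3$.

So let $G=\SL_n(\eps q)$ with $\ell\mid q-\eps$. Then $B$ is the principal
block of $G/Z$. Let $B_G$ and $\tilde B$ be the principal blocks of $G$ and
$\tilde G=\GL_n(\eps q)$. For $\tilde B$ we have $e=1$, $b=m$ and $w=n$. Put
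$z=|Z|_\ell$, a divisor of $\gcd(m,n)$, and
$R=\prod_{i\ge1}\ell^{ia_i}/a_i!$. Note that $z\le R$ and $z\le n\le\pi(n)$.

\emph{Lower bounds.}
Let $\Lambda$ be the group of characters of $\tilde G/G$ of $\ell$-power order,
so $|\Lambda|=m$. Only the characters of $\tilde G/G$ in $\Lambda$ stabilise
$\tilde B$. Hence distinct Brauer characters of $\tilde B$ have disjoint
restrictions to $G$, and $l(B)\ge\pi(n)$. Characters of height zero restrict
irreducibly to $G$, and they are trivial on $Z$, as one sees from their
determinants. So $k_0(B)\ge k_0(\tilde B)/m\ge f_{a_0}m^{\sigma-1}R$.

We have $D=(A_0\rtimes P)/Z_\ell$, where $A_0$ is the determinant one subgroup
of $A=C_m^n$. Thus $k(D)\ge X/(mz)$. Choose $v$ with $A=A_0\langle v\rangle$.
Then $x\mapsto[v,x]$ induces an epimorphism $P\to[A,P]/[A_0,P]$. So
$|[A_0,P]|\ge m^{u-\sigma}/|P:P'|$, and therefore
$k(D')\ge m^{u-\sigma}/(z|P|)$. Altogether
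\begin{equation}\label{eq:SL}
 l(B)\,k(D)\ge\frac{\pi(n)}z\cdot\frac Xm,\qquad
 k_0(B)\,k(D')\ge\frac Rz\cdot\frac Xm.
\end{equation}

\emph{Upper bound.}
By Clifford theory $m\,k(B_G)=\sum_{\chi\in\Irr(\tilde B)}|\Lambda_\chi|^2$.
An element of order $\ell$ in $\Lambda$ multiplies all eigenvalues by an
$\ell$th root of unity. This permutes the $m$ eigenvalues of order dividing $m$
freely, and fixes all other orbits. So the labels with $\Lambda_\chi\ne1$ are
counted by $f(x^\ell)$, and
$$m\,k(B_G)\le f_n+(m^2-1)f_{n/\ell},$$
where the last term is absent if $\ell\nmid n$. If present, it is at most
$m^{2+n/5}\le X/5$, since $X\ge m^n/5^{(n-1)/4}$ and $m,n\ge5$.

If $m\ge7$, Corollary~\ref{cor:X} gives $k(B)\le X/m$, and \eqref{eq:SL}
finishes the proof. If $m=5$, it gives $k(B)\le\frac85X/m$, while $z\le5$. This
suffices when $z=1$. It also suffices when $n\ge10$, as then $\pi(n)\ge42$ and
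$R\ge25/2$. There remains $m=n=z=5$. Here $k(B_G)\le(510+24\cdot5)/5=126$. Some
character of $B_G$ is non-trivial on $Z$, so $k(B)\le125=X/m$.
\end{proof}

\section{Exceptional types: non-defining primes}\label{sec:exc}

\begin{thm}\label{thm:exc}
 Let $G$ be of exceptional type and $\ell\ge5$. Suppose that $s=1$, or that
 $G=E_8(q)$, $\ell=5$ and $s$ is isolated. Then all blocks in $\cE_\ell(G,s)$
 satisfy \Ca\ and \Cb.
\end{thm}

\begin{proof}
These blocks are described in \cite{CE94,En00} and \cite[Thm.~1.2]{KM13}, with
the case of $s$ of order~$6$ added in \cite{KM23}. Each is attached to a
$d$-cuspidal pair $(\bL,\lambda)$ and contains its $d$-Harish-Chandra series.
Its defect group is an extension of $Z(\bL)^F_\ell$ by a Sylow $\ell$-subgroup
of the relative Weyl group.

Put $\bC=C_{\bG^*}(s)$, with Weyl group $W$. The lists of relative Weyl groups
in \cite{BMM93,KM13,KM23} show that at most one block $B$ in $\cE_\ell(G,s)$
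has non-abelian defect. For this block $\bG$ has type $E$, and $\bL=\bT$ is a
Sylow $d$-torus. The relative Weyl group $W_d$ is one of the following:
\begin{enumerate}
 \item[(i)] $W_d=W$ as in Table~\ref{tab:exc}, with $d\le2$;
 \item[(ii)] $W_d=W(E_8)$, with $s=1$, $\ell=5$ and $d\le2$;
 \item[(iii)] $W_d=G_{31}$ in type $E_8$, with $s=1$, $\ell=5$ and $d=4$.
\end{enumerate}
Let $d_1,\ldots,d_n$ be the degrees of the reflection group $W_d$, and put
$$\nu=\prod_{i=1}^n\frac{\ell+d_i-1}{d_i},\qquad\tau=(m/\ell)^n.$$

\emph{Lower bounds.}
We have $D=A.P$, where $A=\bT_\ell^F\cong C_m^n$ and $P$ now denotes a Sylow
$\ell$-subgroup of $W_d$. The group $P$ is abelian. Let $K$ be the group of its
fixed points on $(\bT^*)^F_\ell\cong\Irr(A)$. Then
$$k(D)\ge m^n/|P|,\qquad k(D')\ge|[A,P]|=m^n/|K|.$$
The other blocks in $\cE_\ell(G,s)$ have smaller defect. So for $t\in K$, every
unipotent character of $C_\bC(t)^F$ of $\ell'$-degree corresponds to a
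character of height zero in $B$.

Next we show $l(B)\ge5$. The torus $\bT^*$ lies in a $d$-split Levi subgroup of
$\bC$ of type $A_3$, or of rational type $\tw2A_3(q^2)$ in case~(iii). All
unipotent characters of this Levi subgroup lie in its principal $d$-series. By
transitivity of $d$-series \cite{BMM93} and Jordan decomposition, its five
classes of maximal tori give Deligne--Lusztig characters of $G$ with all
constituents in $B$. On unipotent elements they are the Green functions of five
non-conjugate tori, so they are linearly independent there.

\emph{Upper bound.}
The groups $C_\bC(t)$ are connected and have at most $166$ unipotent
characters. Indeed, by \cite[\S\S13.8, 13.9]{Ca85} a simply laced type of rank
$r$ has at most $2^r$ of them, and none of the nine centraliser types of
rank~$8$ has more than $E_8$. So $k(B)\le166N$, where $N$ is the number of
classes of $\ell$-elements in $\bC^F$. These classes correspond to the
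$F$-stable $W$-orbits of $\ell$-elements of $\bT^*$. Hence
$$N=\frac1{|W|}\sum_{w\in W}|\bT_w^F|_\ell
   =\frac1{|W|}\sum_{w\in W}m^{a(w)}\ell^{j(w)},$$
where $a(w)$ and $j(w)$ are the multiplicities of $\Phi_d$ and $\Phi_{d\ell}$
in the order polynomial of $\bT_w$. By the formula of Shephard--Todd, extended
by Pianzola--Weiss (see \cite{LM03}),
$$\frac1{|W|}\sum_{w\in W}m^{a(w)}=\prod_{i=1}^n\frac{m+d_i-1}{d_i}\le\nu\tau.$$

\emph{Case} (i).
Here $P=\langle x\rangle$ has order $\ell$ and lies in a parabolic subgroup
$\fS_\ell$. Write $C_W(x)=P\times E$, and let $N_0$ be the number of $E$-orbits
on $K$. As $\ell$ is good for $\bC$, the stabilisers of $\ell$-elements are
parabolic, so $\fS_\ell$ fixes $K$ pointwise. Thus $K$ is the $\ell$-part of
the connected centre of a Levi subgroup of type $A_{\ell-1}$, and
$|K|=m^{n-\ell+1}$. Moreover $N_W(P)\le E\,\fS_\ell$. So by Sylow's theorem
distinct $E$-orbits on $K$ are not $W$-conjugate.

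For $t\in K$, the principal block of the stabiliser $W_t$ has defect one and
inertial index $\ell-1$. So it has $\ell$ characters $\phi$, all of
$\ell'$-degree. The corresponding unipotent characters have degree
$\pm\phi(1)$ modulo $\ell$ \cite[Thm.~5.24]{BMM93}. Hence
$k_0(B)\ge\ell N_0$, and
\begin{equation}\label{eq:exc}
 k_0(B)\,k(D')\ge\ell N_0m^{\ell-1}
 \ge\max\{5^5N_0,\ \ell^{n+1}\tau/|E|\}.
\end{equation}

We have $j(w)\le1$, and $j(w)=0$ unless $w$ is conjugate to some $xy$ with
$y\in E$. Since $m^{a(xy)}\le|C_K(y)|$, Burnside's lemma gives
$$N\le\nu\tau+\frac{\ell-1}{\ell|E|}\sum_{y\in E}|C_K(y)|\le\nu\tau+N_0.$$

\begin{table}[htb]
\caption{Weyl groups with $|P|=\ell$}\label{tab:exc}
{\small$\begin{array}{c|ccccccccccc}
 W& E_6& E_7& E_7& E_8& A_8& A_7A_1& A_5A_2A_1& D_5A_3& D_8& E_6A_2& E_7A_1\\
 \hline
 \ell& 5& 5& 7& 7& 5& 5& 5& 5& 5& 5& 5\\
 \nu& 26& 22& 64& 39& 143& 297& 882& 378& 54& 182& 66\\
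 |E|& 2& 12& 2& 4& 24& 12& 12& 24& 48& 12& 24
\end{array}$}
\end{table}

In every column of Table~\ref{tab:exc} we have $180\,\nu|E|\le\ell^{n+1}$ and
$50\,\nu\le\ell^{n-1}$. The first inequality and \eqref{eq:exc} give
$$k(B)\le166\big(\tfrac1{180}+\tfrac1{3125}\big)\,k_0(B)\,k(D')
  <k_0(B)\,k(D').$$
The second, together with $N_0\le|K|\le\ell^{n-1}\tau/125$, gives
$$k(B)\le166\big(\tfrac1{50}+\tfrac1{125}\big)\,\ell^{n-1}\tau<5\,k(D)
  \le l(B)\,k(D).$$

\emph{Case} (ii).
Here $|P|=25$, and $K$ is the centre of a subgroup $A_4A_4$, of order~$5$. So
$k(D)\ge5^6\tau$ and $k(D')\ge5^7\tau$. As $\nu<15$ and $j(w)\le2$, we get
$k(B)\le166\cdot25\cdot15\,\tau<5^7\tau$. Both inequalities follow.

\emph{Case} (iii).
The degrees are $8,12,20,24$, so $\nu=14/5$. A generator of $P$ has
characteristic polynomial $\Phi_5$ in the reflection representation of
$G_{31}$. So $|P|=|K|=5$, and both $k(D)$ and $k(D')$ are at least $125\tau$.
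Only one class of $W$ has $j(w)\ne0$. It has $j(w)=1$, $a(w)=0$ and centraliser
order~$20$. Thus $N\le\nu\tau+4/20\le3\tau$ and $k(B)\le498\tau$. The trivial
and Steinberg characters of $C_\bC(t)^F$, for $t=1$ and for one $t\ne1$ in $K$,
give $k_0(B)\ge4$. Again both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~1]
By the classification, $G/Z(G)$ is sporadic, alternating or of Lie type.
Case~(2) follows from Propositions~\ref{prop:small} and~\ref{prop:spor} and
Theorems~\ref{thm:alt} and~\ref{thm:def}. What remains of case~(1) are the
groups of Lie type at a non-defining prime $\ell\ge5$. These are covered by
Proposition~\ref{prop:nonunip} and Theorems~\ref{thm:class} and~\ref{thm:exc}.
\end{proof}

\end{document}
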